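# A short proof of Yuan's theorem on the Dirichlet problem for (n−1)-plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Yuan proved that the Dirichlet problem for the Monge–Ampère equation of Gauduchon's conjecture is solvable on any compact Hermitian manifold with boundary that carries a subsolution. His proof relies on the second order estimate of Székelyhidi–Tosatti–Weinkove and on a Liouville theorem. We give a short proof whose only outside inputs are linear elliptic theory and the Evans–Krylov theorem. The same estimates prove his theorem for degenerate right-hand sides.

## 1. Introduction

Let $(\bar M,J,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\ge2$, with interior $M$, metric $g$, and smooth nonempty boundary. Let $\tilde\chi$ be a smooth real $(1,1)$-form. Write $\Delta u=g^{i\bar j}u_{i\bar j}$ and
$$
\tilde\chi_u=\tilde\chi+\frac{\Delta u\,\omega-\sqrt{-1}\,\partial\bar\partial u}{n-1}
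+\frac{1}{(n-1)!}*\operatorname{Re}\big(\sqrt{-1}\,\partial u\wedge\bar\partial(\omega^{n-2})\big).
$$
We call $u$ *admissible*, or strictly $(n-1)$-plurisubharmonic, if $\tilde\chi_u>0$. The Dirichlet problem is
$$
\tilde\chi_u^{\,n}=\phi\,\omega^n\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M. \tag{1.1}
$$
A *subsolution* is an admissible $v$ with $\tilde\chi_v^{\,n}\ge\phi\,\omega^n$ and $v|_{\partial M}=\varphi$. It is *strict* if $\tilde\chi_v^{\,n}\ge(\phi+\delta)\omega^n$ for some $\delta>0$. The boundary is *mean pseudoconcave* if the trace of its Levi form is nonpositive.

**Theorem A** (Yuan [Y, Theorem 1.2]). *Let $\varphi\in C^\infty(\partial M)$ and $0<\phi\in C^\infty(\bar M)$. If (1.1) has a subsolution in $C^{2,1}(\bar M)$, then it has a unique admissible solution $u\in C^\infty(\bar M)$.*

**Theorem B** (Yuan [Y, Theorem 1.3]). *Let $\partial M$ be mean pseudoconcave, $\varphi\in C^{2,1}(\partial M)$, and $0\le\phi^{1/n}\in C^{1,1}(\bar M)$. If (1.1) has a strict subsolution in $C^{2,1}(\bar M)$, then it has a weak solution $u$ with $\tilde\chi_u\ge0$, $\Delta u\in L^\infty(M)$, and $u\in C^{1,\alpha}(\bar M)$ for all $0<\alpha<1$.*

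The weak solution we construct lies in $W^{2,p}$ for all $p<\infty$. It satisfies the equation almost everywhere and in the viscosity sense.

### Previous work

Put $K=1+\sup|\partial u|^2$. Yuan's proof has three main parts.

1. The estimate $\sup_M\Delta u\le C(K+\sup_{\partial M}|\Delta u|)$ is quoted from Székelyhidi–Tosatti–Weinkove [STW]. It is the main step in their solution of Gauduchon's conjecture. They prove it by a long case analysis for a perturbed largest eigenvalue.
2. The estimate $\sup_{\partial M}\Delta u\le CK$ is proved with local barriers and a quantitative lemma on the eigenvalues of bordered Hermitian matrices.
3. A bound for $K$ follows by blow-up from a Liouville theorem of Dinew–Kołodziej type [DK, TW, Sz].

Second order estimates for wider classes of equations with gradient terms appear in [GN, HZ], and a related Dirichlet problem is solved in [D].

For equations without gradient terms, the Liouville theorem has recently been avoided. Chu–Liu [CL] treat complex Hessian equations on Kähler manifolds by combining a modulus of continuity, the Hou–Ma–Wu estimate [HMW], and local $W^{2,p}$ estimates. Guo–Song [GS] prove a gradient estimate on Hermitian manifolds by comparing a uniformly Cauchy sequence of solutions with one fixed member; see also [HZZ]. Both [CL] and [GS] use auxiliary Monge–Ampère equations to obtain uniform continuity.

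### What is new

The theorems are Yuan's. Our contribution is the proof, which replaces each of the three parts by a short argument given in full.

1. We apply the maximum principle to the smooth function $e^\eta\Delta u+|\partial u|^2$. All third order terms are removed by completing one square. No eigenvalue is differentiated, and there is no case analysis (§3).
2. One global barrier bounds the mixed boundary derivatives, and one explicit local barrier bounds the normal entry of $\tilde\chi_u$ from below. A Schur complement replaces the eigenvalue lemma (§4).
3. By the maximum principle, solutions depend Lipschitz continuously on the data in the sup norm. A linear interpolation inequality then bounds $K$. This adapts the ideas of [CL, GS], but needs neither an auxiliary Monge–Ampère equation nor a separate gradient computation (§5).

Several other ideas are borrowed. The importance of the structure (2.2) of the gradient term was found in [STW]. The form of the estimate in §3 comes from [HMW], and its Cauchy–Schwarz step is modelled on [Yau]. Barriers built from subsolutions and squares of tangential derivatives go back to [CKNS, G1, G2]. The barrier in Lemma 5 is a variant of those in [CNS, Y].

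### Results used without proof

We use the maximum principle and the Schauder and $W^{2,p}$ theories for linear elliptic equations [GT]. Write $\|\cdot\|$ for the sup norm on $\bar M$. There are $C,r_0>0$ such that every $v\in C^2(\bar M)$ vanishing on $\partial M$ satisfies
$$
\|dv\|\le C\big(r^{-1}\|v\|+r\|\Delta v\|\big),\qquad 0<r\le r_0. \tag{1.2}
$$
This is the local $W^{2,p}$ estimate [GT, Theorems 9.11 and 9.13] with $p>2n$, followed by Sobolev embedding, on balls and half-balls of radius $r$ rescaled to unit size.

We also use the standard regularity theorem for uniformly elliptic Bellman equations.

**Evans–Krylov theorem** ([E, K]; in this form, Safonov [Sa]). *Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain. Let $\mathcal L_\iota$ be a uniformly elliptic family of linear second order operators without zeroth order terms. Suppose their coefficients, and functions $c_\iota$, are uniformly bounded in $C^{1/2}(\bar\Omega)$. If $v\in C^2(\bar\Omega)$ satisfies $\inf_\iota(\mathcal L_\iota v+c_\iota)=0$ and $v|_{\partial\Omega}=0$, then $\|v\|_{C^{2,\alpha}(\bar\Omega)}\le C$. Here $\alpha>0$ and $C$ depend only on $\Omega$, the ellipticity constants and these bounds.*

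## 2. Preliminaries

### The equation

Components are taken in unitary frames, and $\nabla$ is the Chern connection. The index $p$ is summed when repeated. All other sums are written out.

Put $h[u]=(n-1)\tilde\chi_u$, $\chi=(n-1)\tilde\chi$ and $f=(n-1)\phi^{1/n}$. The equation becomes $\det h[u]=f^n$, where
$$
h[u]=\chi+P[u],\qquad
P[u]_{i\bar j}=\Delta u\,\delta_{ij}-u_{i\bar j}+B^p_{i\bar j}u_p+\overline{B^p_{j\bar i}}\,u_{\bar p}. \tag{2.1}
$$
In a unitary coframe $(\theta^i)$, the coefficient $B^p_{i\bar j}$ is a dimensional constant times
$$
\theta^p\wedge\bar\partial(\omega^{n-2})\wedge\theta^j\wedge\bar\theta^i\,/\,\omega^n .
$$
Thus the tensor $B$ is skew in $p$ and $j$. Since $\nabla g=0$, so is $\nabla B$. In particular,
$$
B^j_{i\bar j}=0,\qquad (\nabla B)^j_{i\bar j}=0\qquad\text{for all }i,j. \tag{2.2}
$$
This is the only special property of the gradient term that we use. Note also that $P[v]\le0$ at an interior local maximum of $v$.

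### Standing hypotheses

Until the end of §4, $u,\underline u,f$ are smooth on $\bar M$. We write $h=h[u]$ and $\underline h=h[\underline u]$, and assume the following for some $\varepsilon,\Lambda>0$.

* **(H1)** $f>0$, $h>0$ and $\det h=f^n$ on $\bar M$, and $u=\underline u$ on $\partial M$.
* **(H2)** $\underline h-\varepsilon g>0$, $\det(\underline h-\varepsilon g)\ge f^n$, and $\|\underline u\|_{C^3}+\|f\|_{C^2}\le\Lambda$.
* **(H3)** Either $\partial M$ is mean pseudoconcave, or $\|\underline u\|_{C^4}+\|1/f\|\le\Lambda$.

The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $(\bar M,J,\omega,\chi)$, $\varepsilon$ and $\Lambda$. We call such constants *uniform*. Hypothesis (H3) enters only through Lemma 5.

Let $\sigma$ be the distance to $\partial M$ and $\nu$ the inner unit normal. Put
$$
w=u-\underline u,\qquad S=\Delta u,\qquad K=1+\sup|\partial u|^2 .
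$$

### The linearized operator

Let $Lv=\operatorname{tr}(h^{-1}P[v])$. At a given point choose a frame in which $h=\operatorname{diag}(\mu_1,\dots,\mu_n)$, and set
$$
\mathcal F=\sum_j\frac1{\mu_j},\qquad a_k=\sum_{j\ne k}\frac1{\mu_j},\qquad |\xi|_a^2=\sum_k a_k|\xi_k|^2 .
$$
Then
$$
Lv=\sum_k a_kv_{k\bar k}+b^pv_p+\overline{b^p}\,v_{\bar p},\qquad b^p=\sum_j\frac{B^p_{j\bar j}}{\mu_j}=O(\mathcal F).
$$
So $L$ is elliptic and obeys the maximum principle. By (2.1),
$$
u_{k\bar l}=(S-\mu_k)\delta_{kl}+O(\sqrt K),\qquad 0<\operatorname{tr}h=(n-1)S+O(\sqrt K). \tag{2.3}
$$
In particular $S\ge-C\sqrt K$.

For a Hermitian matrix $\Phi>0$, the arithmetic–geometric mean inequality gives
$$
\operatorname{tr}(h^{-1}\Phi)\ge n(\det\Phi)^{1/n}/f.
$$
Taking $\Phi=g$ and $\Phi=\underline h-\varepsilon g$, we get
$$
\mathcal F\ge n/f\ge c,\qquad Lw=n-\operatorname{tr}(h^{-1}\underline h)\le-\varepsilon\mathcal F. \tag{2.4}
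$$
In particular $|df|/f$ and $|\Delta f|/f$ are $O(\mathcal F)$.

**Lemma 1.** *We have $0\le w\le C\sigma$. If $u'\in C^2(\bar M)$ is admissible and $f'=(\det h[u'])^{1/n}$, then*
$$
u'-u\le\max_{\partial M}(u'-u)+C\|f-f'\|. \tag{2.5}
$$

*Proof.* Since $Lw\le0$, we have $w\ge0$. Let $\psi$ solve the linear elliptic problem $\operatorname{tr}P[\psi]=-1$, $\psi|_{\partial M}=0$. Since $\operatorname{tr}P[w]\ge-\operatorname{tr}\underline h\ge-C$, the maximum principle gives $w\le C\psi\le C'\sigma$.

The mean inequality with $\Phi=h[u']$ gives
$$
L(u'-u)\ge n(f'-f)/f\ge-\|f-f'\|\mathcal F.
$$
Hence $L\big(u'-u-\varepsilon^{-1}\|f-f'\|w\big)\ge0$, and (2.5) follows. ∎

### Differentiating the equation once

If $T$ is the torsion of $\nabla$, then
$$
\nabla_ku_i-\nabla_iu_k=-T^p_{ki}u_p,\qquad
\nabla_ku_{i\bar j}-\nabla_iu_{k\bar j}=-T^p_{ki}u_{p\bar j}. \tag{2.6}
$$
The commutator $[\nabla_k,\nabla_{\bar l}]$ acts on tensors by the curvature. Put
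$$
D_k^2=\sum_l\big(|\nabla_ku_l|^2+|u_{k\bar l}|^2\big),\qquad
\mathcal D=\sum_ka_kD_k,\qquad E=\sum_ka_kD_k^2 .
$$
By Cauchy–Schwarz, $\mathcal D\le\sqrt{n\mathcal FE}$.

**Lemma 2.** *For each fixed smooth real vector field $X$,*
$$
|L(Xw)|\le C_X(\mathcal D+\sqrt K\mathcal F).
$$
*Moreover,*
$$
L|\partial u|^2\ge E-C\sqrt K(\mathcal D+\sqrt K\mathcal F).
$$

*Proof.* Applying $\nabla_l$ to $\log\det h=n\log f$ gives
$$
\sum_ka_k\nabla_lu_{k\bar k}+b^p\nabla_lu_p+\overline{b^p}\,u_{l\bar p}=O(\sqrt K\mathcal F).
$$
By (2.6), $\nabla_lu_{k\bar k}=\nabla_k\nabla_{\bar k}u_l+O(D_k)$ and $\nabla_lu_p=\nabla_pu_l+O(\sqrt K)$. Interchanging $\nabla_k$ and $\nabla_{\bar k}$ on $du$ costs $O(\sqrt K)$. So if $L$ acts on tensors by covariant derivatives, then
$$
L(du)=O(\mathcal D+\sqrt K\mathcal F).
$$
Both claims now follow from the product rule and $L(X\underline u)=O(\mathcal F)$. ∎

## 3. The global Laplacian estimate

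**Proposition 3.** $\ \sup_M|S|\le C\big(K+\sup_{\partial M}|S|\big)$.

*Proof.* We compute at a point where $S\ge K$. There $\mu_j\le CS$ and $|u_{i\bar j}|\le CS$, by (2.3). Define
$$
Y_{ki\bar j}=\nabla_kh_{i\bar j}-\frac{f_k}{f}h_{i\bar j},\qquad
G=\sum_{i,j,k}\frac{|Y_{ki\bar j}|^2}{\mu_i\mu_j},\qquad
R_j=S+\sum_{l\ne j}D_l+\mu_j\mathcal F .
$$
The quantity $G$ is the good third order term. The $R_j$ measure errors, and they satisfy
$$
\sum_j\frac{R_j}{\mu_j}=S\mathcal F+\mathcal D+n\mathcal F .
$$

**Step 1: third derivatives.** Let $k\ne j$. Differentiating (2.1) gives, for every $l$,
$$
Y_{kj\bar l}=S_k\delta_{jl}-\nabla_ku_{j\bar l}+O(R_j). \tag{3.1}
$$
It also gives
$$
Y_{jk\bar j}=-\nabla_ju_{k\bar j}+B^p_{k\bar j}\nabla_ju_p+O(S).
$$
By (2.2), only $p\neq j$ contributes to the middle term. For such $p$ we have $\nabla_ju_p=\nabla_pu_j+O(\sqrt K)=O(R_j)$. Using (2.6) on the first term, we get
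$$
Y_{jk\bar j}=-\nabla_ku_{j\bar j}+O(R_j). \tag{3.2}
$$
Consequently, for $k\ne j$ and every $l$,
$$
S_k=Y_{kj\bar j}-Y_{jk\bar j}+O(R_j), \tag{3.3}
$$
$$
|\nabla_ku_{j\bar l}|\le C\big(\sqrt{\mu_jSG}+R_j\big). \tag{3.4}
$$
For (3.4), use (3.1) when $l\ne j$ and (3.2) when $l=j$.

**Step 2: a lower bound for $LS$.** The once differentiated equation says that $\sum_jY_{kj\bar j}/\mu_j=0$. Therefore
$$
\sum_{i,j,k}\frac{|\nabla_kh_{i\bar j}|^2}{\mu_i\mu_j}=G+n\frac{|\partial f|^2}{f^2}.
$$
Applying $\Delta$ to $\log\det h=n\log f$ now gives
$$
\sum_{j,k}\frac{\nabla_{\bar k}\nabla_kh_{j\bar j}}{\mu_j}=G+n\frac{\Delta f}{f}\ge G-C\mathcal F. \tag{3.5}
$$
We compare the left side with $LS=\sum_jP[S]_{j\bar j}/\mu_j$. By (2.1),
$$
\begin{aligned}
P[S]_{j\bar j}-\sum_k\nabla_{\bar k}\nabla_kh_{j\bar j}
={}&\sum_{k\ne j}\big(\nabla_{\bar k}\nabla_ku_{j\bar j}-\nabla_{\bar j}\nabla_ju_{k\bar k}\big)\\
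&+2\operatorname{Re}\Big(B^p_{j\bar j}S_p-\sum_k\nabla_{\bar k}\nabla_k(B^p_{j\bar j}u_p)\Big)+O(S).
\end{aligned} \tag{3.6}
$$
For the first line, (2.6) and its conjugate give
$$
\begin{aligned}
\nabla_{\bar k}\nabla_ku_{j\bar j}
&=\nabla_j\nabla_{\bar k}u_{k\bar j}-T^p_{kj}\nabla_{\bar k}u_{p\bar j}+O(S)\\
&=\nabla_{\bar j}\nabla_ju_{k\bar k}-2\operatorname{Re}\big(\overline{T^p_{kj}}\,\nabla_ku_{j\bar p}\big)+O(S).
\end{aligned}
$$
The torsion term is bounded by (3.4), since $k\ne j$.

For the second line, $\sum_k\nabla_{\bar k}\nabla_ku_p=S_p+O(S)$. So the expression in parentheses equals
$$
-\sum_k(\nabla_{\bar k}B^p_{j\bar j})\nabla_ku_p+O(S).
$$
Again only $p\ne j$ contributes, by (2.2), and $|\nabla_ku_p|\le D_p+C\sqrt K$. So this expression is $O(R_j)$.

Thus (3.6) is $O(\sqrt{\mu_jSG}+R_j)$. Divide by $\mu_j$, sum over $j$, and use (3.5):
$$
LS\ge G-C\sqrt{S\mathcal FG}-C(S\mathcal F+\mathcal D). \tag{3.7}
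$$

**Step 3: completing the square.** Let $\eta$ be any smooth real function and $\xi=\partial\eta$. The constants in this step do not depend on $\eta$. We have
$$
e^{-\eta}L(e^\eta S)=LS+2\operatorname{Re}\sum_ka_kS_k\bar\xi_k+S|\xi|_a^2+S\,L\eta. \tag{3.8}
$$
Write $\sum_ka_kS_k\bar\xi_k=\sum_{j\ne k}\mu_j^{-1}S_k\bar\xi_k$, a sum over ordered pairs, and insert (3.3). The components $Y_{kj\bar j}$ and $Y_{jk\bar j}$ that occur have pairwise distinct index triples. Hence Cauchy–Schwarz gives
$$
\Big|\sum_ka_kS_k\bar\xi_k\Big|\le\sqrt{GN}+CS\sqrt{\mathcal F}\,|\xi|_a+C|\xi|(\mathcal D+\mathcal F), \tag{3.9}
$$
where
$$
N=\sum_{j\ne k}\frac{\mu_j+\mu_k}{\mu_j}|\xi_k|^2=(n-1)|\xi|^2+\sum_ka_k\mu_k|\xi_k|^2 .
$$
The first expression shows that $N\le CS|\xi|_a^2$. So the terms containing $G$ in (3.7) and (3.9) contribute to (3.8) at least
$$
G-2\sqrt G\big(\sqrt N+C\sqrt{S\mathcal F}\big)
\ge-\big(\sqrt N+C\sqrt{S\mathcal F}\big)^2
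\ge-N-C'S\big(\sqrt{\mathcal F}\,|\xi|_a+\mathcal F\big).
$$
By (2.3), $\mu_k\le S+D_k+C\sqrt K$. The second expression for $N$ therefore gives
$$
N\le S|\xi|_a^2+(n-1)|\xi|^2+|\xi|\,|\xi|_a\sqrt E+C\sqrt K\,|\xi|_a^2 .
$$
The leading term $S|\xi|_a^2$ cancels exactly against the same term in (3.8). We conclude that
$$
e^{-\eta}L(e^\eta S)\ge S\big(L\eta-C_1\sqrt{\mathcal F}\,|\xi|_a-C_1\mathcal F\big)-C_1\mathcal R, \tag{3.10}
$$
where $C_1$ is uniform and
$$
\mathcal R=(1+|\xi|)(\mathcal D+\mathcal F)+|\xi|^2+|\xi|\,|\xi|_a\sqrt E+\sqrt K\,|\xi|_a^2 .
$$

**Step 4: the weight.** Take $\eta=e^{A(\sup w-w)}\ge1$, so that $\xi=-A\eta\,\partial w$. By (2.4) and Young's inequality,
$$
L\eta-C_1\sqrt{\mathcal F}\,|\xi|_a\ge A\eta\Big(\frac\varepsilon2\mathcal F+\Big(A-\frac{C_1^2}{2\varepsilon}\Big)|\partial w|_a^2\Big).
$$
Fix a uniform $A$ so large that the coefficient of $S$ in (3.10) is at least
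$$
W:=\mathcal F+|\partial w|_a^2\ge c .
$$
By Lemma 1, $\eta\le C$. Hence $|\xi|\le C\sqrt K$ and $|\xi|_a^2\le CW$, so that $\mathcal R\le C(\sqrt{KWE}+KW)$.

Let $Q=e^\eta S+|\partial u|^2$. By (3.10) and Lemma 2, wherever $S\ge K$ we have
$$
LQ\ge SW+E-C\sqrt{KWE}-CKW\ge(S-C'K)\,W .
$$
So $S\le CK$ at any interior maximum of $Q$. Therefore $\sup Q\le C(K+\sup_{\partial M}|S|)$. Since $S\ge-C\sqrt K$, the proposition follows. ∎

## 4. The boundary estimate

By Lemma 1, on $\partial M$ we have $0\le w_\nu\le C$ and $|du|\le C$. Call a unitary frame at a boundary point *adapted* if its first $n-1$ vectors span $T^{1,0}\partial M$. The indices $\alpha,\beta$ run from $1$ to $n-1$.

**Lemma 4.** *In an adapted frame, $u_{\alpha\bar\beta}=O(1)$ and $u_{\alpha\bar n}=O(\sqrt K)$.*

*Proof.* The first bound follows by differentiating $w|_{\partial M}=0$ twice along the boundary.

For the second, extend $\nu$ to a smooth vector field on $\bar M$. Fix finitely many smooth real vector fields $V_s$ that span every tangent space, and put
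$$
X_s=V_s-\langle V_s,\nu\rangle\nu .
$$
These fields are tangent to $\partial M$. At every point of $\bar M$, each unit vector orthogonal to $\nu$ is a combination of the $X_s$ with bounded coefficients. Put
$$
H=\sum_s|\partial(X_sw)|_a^2,\qquad R=\sqrt{\mathcal FH}+\sqrt K\mathcal F .
$$

*We claim that $\mathcal D\le CR$ on $\bar M$.* Work at a point, in a frame diagonalizing $h$, and choose a real unit vector $e$ with $\nu\in\mathbb Re$. Since $(X_sw)_k=(\nabla_kdu)(X_s)+O(\sqrt K)$ and $a_k\le\mathcal F$,
$$
a_k|(\nabla_kdu)(V)|\le CR\,|V|\qquad\text{for all }V\in e^\perp\otimes\mathbb C. \tag{4.1}
$$
Let $\ell_k=a_k(S-\mu_k)$. The $(0,1)$-vectors in $e^\perp\otimes\mathbb C$ form a complex hyperplane in $T^{0,1}$. For $V$ in this hyperplane, with components $V^{\bar k}$, (4.1) and (2.3) give $|\ell_kV^{\bar k}|\le CR|V|$.

A hyperplane meets every coordinate $2$-plane nontrivially. Hence all but at most one of the $\ell_k$ are $O(R)$. So is the remaining one, because $Lu=n-\operatorname{tr}(h^{-1}\chi)$ and therefore
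$$
\sum_k\ell_k=Lu+O(\sqrt K\mathcal F)=O(\sqrt K\mathcal F).
$$
By (2.3), the bound (4.1) thus holds for all $(0,1)$-vectors as well. Finally,
$$
e=(e+\sqrt{-1}Je)-\sqrt{-1}Je
$$
is the sum of a $(0,1)$-vector and a vector in $e^\perp\otimes\mathbb C$. So (4.1) holds for all vectors, which proves the claim.

Lemma 2 now gives $|L(X_sw)|\le CR$. For a fixed index $t$, consider on all of $\bar M$ the function
$$
\Psi=\pm X_tw+\frac1{\sqrt K}\sum_s(X_sw)^2-A\sqrt K\,w .
$$
It vanishes on $\partial M$. For a large uniform $A$, (2.4) gives
$$
L\Psi\ge\frac{2H}{\sqrt K}-C\big(\sqrt{\mathcal FH}+\sqrt K\mathcal F\big)+A\varepsilon\sqrt K\mathcal F\ge0 .
$$
Hence $\Psi\le0$, and so $|X_tw|\le A\sqrt K\,w\le C\sqrt K\,\sigma$. Therefore $|d(X_tw)|\le C\sqrt K$ on $\partial M$. Since the $X_t$ span $T\partial M$, the second bound follows. ∎

**Lemma 5.** *In an adapted frame, $h_{n\bar n}\ge c$.*

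*Proof.* For a real function $\rho$ with $d\rho\ne0$ and a Hermitian form $\Phi$, let
$$
\Phi_\rho=|\partial\rho|^{-2}\sum_{i,j}\Phi_{i\bar j}\,\rho_{\bar i}\,\rho_j .
$$
This is the value of $\Phi$ on the unit complex normal to the level sets of $\rho$. In particular $h_{n\bar n}=h_\sigma$ on $\partial M$. For every real function $v$,
$$
P[v\rho]_\rho=v\,P[\rho]_\rho+\rho\,P[v]_\rho, \tag{4.2}
$$
because the cross terms from $\Delta(v\rho)$ and from $\partial\bar\partial(v\rho)$ cancel.

Near $\partial M$ put $\kappa=-P[\sigma]_\sigma$. On $\partial M$, (2.2) gives $\kappa=-\sum_\alpha\sigma_{\alpha\bar\alpha}$, which is the trace of the Levi form. Applying (4.2) to $w=(w/\sigma)\sigma$ gives
$$
h_\sigma=\underline h_\sigma-\kappa\,w_\nu\qquad\text{on }\partial M. \tag{4.3}
$$
Since $\underline h_\sigma\ge\varepsilon$ and $0\le w_\nu\le C$, there is a uniform $\kappa_0>0$ such that $h_\sigma\ge\varepsilon/2$ wherever $\kappa\le2\kappa_0$. This settles the mean pseudoconcave case.

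Now let $x_0\in\partial M$ have $\kappa(x_0)>2\kappa_0$, so that the second alternative of (H3) holds. Take a coordinate half-ball $U$ of radius $r$, with real coordinates $x$ centred at $x_0$, and put
$$
\rho=\sigma+|x|^{2n}.
$$
For a small uniform $r$ we have $|d\rho|\ge c$, $\kappa\ge\kappa_0$ and $P[\rho]_\rho\le-\kappa_0$ on $\bar U$. The function $\Theta=\underline h_\sigma/\kappa$ satisfies $\Theta\ge c$ and $\|\Theta\|_{C^2(\bar U)}\le C$. By (4.2),
$$
h[\underline u+\Theta\sigma]_\sigma=\sigma P[\Theta]_\sigma\le C\sigma .
$$

For large $A$, define
$$
v=\underline u+(\Theta-A^{1-2n})\,\sigma+A\rho^2 .
$$
The constants below do not depend on $A$. Clearly $h[v]\le CAg$. The unit normals determined by $\rho$ and $\sigma$ differ by $O(|x|^{2n-1})$, and $P[\rho^2]_\rho\le-2\kappa_0\rho$ by (4.2). Hence
$$
h[v]_\rho\le C\big(\sigma+|x|^{2n-1}+A^{1-2n}\big)-2\kappa_0A\big(\sigma+|x|^{2n}\big)\le C'A^{1-2n}.
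$$
The last step holds because $C|x|^{2n-1}-2\kappa_0A|x|^{2n}$ is positive only when $|x|<C/(2\kappa_0A)$.

For large $A$ we have $v\ge\underline u+A|x|^{4n}$, so $v\ge u$ on $\partial U$ by Lemma 1. Suppose $u-v$ had a positive maximum. It would be attained at an interior point, where $0<h\le h[v]$. Hadamard's inequality would then give
$$
f^n=\det h\le CA^{1-2n}A^{n-1}=CA^{-n}.
$$
Since $f\ge1/\Lambda$, we can fix a uniform $A$ for which this is impossible.

Thus $u\le v$ in $U$, with equality at $x_0$. It follows that $w_\nu(x_0)\le\Theta(x_0)-A^{1-2n}$. By (4.3), at $x_0$ we get $h_\sigma=\kappa(\Theta-w_\nu)\ge\kappa_0A^{1-2n}$. ∎

**Proposition 6.** $\ \|\Delta u\|\le CK$.

*Proof.* By Proposition 3 and the bound $S\ge-C\sqrt K$, it suffices to show that $S\le CK$ on $\partial M$. In an adapted frame, Lemmas 4 and 5 give
$$
h_{\alpha\bar\beta}=S\delta_{\alpha\beta}+O(1),\qquad h_{\alpha\bar n}=O(\sqrt K),\qquad h_{n\bar n}\ge c .
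$$
Suppose $S/K$ exceeds a large uniform constant. Then the block $(h_{\alpha\bar\beta})$ is at least $(S/2)I$, and its Schur complement in $h$ is at least $c-CK/S\ge c/2$. So
$$
\Lambda^n\ge\det h\ge\frac c2\Big(\frac S2\Big)^{n-1},
$$
which gives $S\le C$. ∎

## 5. The gradient bound and the proofs of the theorems

From now on, subscripts label members of a family of functions.

**Proposition 7.** *Let $(u_m,\underline u_m,f_m)$ satisfy (H1)–(H3) with the same $\varepsilon$ and $\Lambda$. Suppose $\underline u_m$ and $f_m$ converge uniformly. Then $\|du_m\|+\|\Delta u_m\|$ is bounded. Moreover, $u_m$ is bounded in $W^{2,p}(M)$ for all $p<\infty$ and converges in $C^{1,\alpha}(\bar M)$ for all $0<\alpha<1$.*

*Proof.* By (2.5), the sequence $u_m$ is uniformly Cauchy. So $w_m=u_m-\underline u_m$ converges uniformly to some $w_\infty$. Put $\gamma_m=1+\|dw_m\|$. Proposition 6 gives $\|\Delta w_m\|\le C\gamma_m^2$.

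Suppose $\gamma_m\to\infty$ along a subsequence. Fix $l$ and $\delta>0$, and apply (1.2) to $w_m-w_l$ with $r=\delta/\gamma_m$:
$$
\gamma_m-\gamma_l\le C\Big(\frac{\gamma_m}{\delta}\|w_m-w_l\|+\frac{\delta}{\gamma_m}(\gamma_m^2+\gamma_l^2)\Big).
$$
Divide by $\gamma_m$ and let $m\to\infty$ along the subsequence. This gives
$$
1\le C\big(\delta^{-1}\|w_\infty-w_l\|+\delta\big).
$$
Letting $l\to\infty$ and then $\delta\to0$ yields a contradiction.

So $\gamma_m$ and $\|\Delta w_m\|$ are bounded. The remaining claims follow from the linear $W^{2,p}$ estimate and compact Sobolev embedding. ∎

### Proof of Theorem A

**Uniqueness.** Let $u,u'$ be admissible solutions, and let $L$ be the linearized operator at $u$. As in Lemma 1, $L(u'-u)\ge0$, so $u'\le u$. By symmetry, $u'=u$.

**A smooth strict subsolution.** Let $v\in C^{2,1}(\bar M)$ be the given subsolution. Since $f>0$, we have $h[v]>0$ up to the boundary. By Schauder theory there is $\psi\in C^{2}(\bar M)$ with
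$$
\operatorname{tr}\big(h[v]^{-1}P[\psi]\big)=1,\qquad\psi|_{\partial M}=0 .
$$
Then $\log\det h[v+s\psi]=\log\det h[v]+s+O(s^2)$. So for a small $s>0$, the function $v+s\psi$ is admissible and
$$
\det h[v+s\psi]>\det h[v]\ge f^n\qquad\text{on }\bar M.
$$

Approximate $v$ and $v+s\psi$ in $C^2(\bar M)$ by smooth functions $u_0$ and $\underline u$, respectively, both equal to $\varphi$ on $\partial M$. To do so, take any smooth approximations and correct their boundary values in a collar. If the approximations are close enough, both are admissible and
$$
\det h[\underline u]>\max(f_0^n,f^n)\ \text{ on }\bar M,\qquad\text{where } f_0=(\det h[u_0])^{1/n}.
$$
Put $f_t=(1-t)f_0+tf$. The pairs $(\underline u,f_t)$, $0\le t\le1$, satisfy (H2) and (H3) with fixed $\varepsilon$ and $\Lambda$.

**The continuity method.** Let $I$ be the set of $t\in[0,1]$ for which
$$
\det h[u_t]=f_t^n,\qquad u_t|_{\partial M}=\varphi
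$$
has a smooth admissible solution. Then $0\in I$. By Schauder theory, admissible $C^{2,\alpha}(\bar M)$ solutions are smooth, and the linearized operator with zero boundary values is invertible. So $I$ is open by the implicit function theorem.

To see that $I$ is closed, let $t_m\in I$ tend to $t$, and write $u_m,f_m$ for $u_{t_m},f_{t_m}$. By Proposition 7, $u_m$ converges in $C^{1,1/2}(\bar M)$ and $\operatorname{tr}h[u_m]$ is bounded. As $f_m\ge1/\Lambda$, the eigenvalues of $h[u_m]$ lie in a fixed compact subset of $(0,\infty)$.

Work in a chart with a smooth unitary frame. By the mean inequality,
$$
\min_{\Phi\in\mathcal A}\big(\operatorname{tr}(\Phi\,h[u_m])-nf_m\big)=0 .
$$
Here $\mathcal A$ is a fixed compact set of positive Hermitian matrices of determinant one, large enough to contain all values of $f_mh[u_m]^{-1}$.

Let $\zeta\ge0$ be a member of a partition of unity, with small support in the chart, and let $w_m=u_m-\underline u$. Multiplying by $\zeta$ gives
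$$
\min_{\Phi\in\mathcal A}\big(\operatorname{tr}(\Phi P[\zeta w_m])+c_{\Phi,m}\big)=0,
$$
where
$$
c_{\Phi,m}=\operatorname{tr}\big(\Phi(\zeta h[u_m]-P[\zeta w_m])\big)-n\zeta f_m .
$$
The functions $c_{\Phi,m}$ contain no second derivatives of $w_m$, so they are bounded in $C^{1/2}$. The operators $\operatorname{tr}(\Phi P[\,\cdot\,])$ have leading matrix $(\operatorname{tr}\Phi)\mathrm{Id}-\Phi$, so they are uniformly elliptic.

Apply the Evans–Krylov theorem to $\zeta w_m$ on a smooth domain in the chart whose closure contains $\operatorname{supp}\zeta$. Summing over the partition of unity bounds $u_m$ in $C^{2,\alpha}(\bar M)$. The limit is an admissible $C^{2,\alpha}$ solution for the parameter $t$, and hence is smooth. Thus $I$ is closed, and $1\in I$. ∎

### Proof of Theorem B

Let $\underline u$ be the strict subsolution. By extension and mollification, choose smooth $\underline u_m\to\underline u$ in $C^2$, bounded in $C^3$. Likewise choose smooth $f_m\to f$ uniformly, bounded in $C^2$. After adding constants that tend to zero, we may assume $f_m>0$.

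By strictness, (H2) holds for large $m$ with fixed $\varepsilon$ and $\Lambda$. Hypothesis (H3) holds because $\partial M$ is mean pseudoconcave. Theorem A gives smooth admissible $u_m$ with $\det h[u_m]=f_m^n$ and $u_m=\underline u_m$ on $\partial M$.

By Proposition 7, $u_m$ converges to some $u$ in $C^{1,\alpha}(\bar M)$ for all $\alpha<1$. The limit satisfies $u|_{\partial M}=\varphi$, $\Delta u\in L^\infty$, and $u\in W^{2,p}$ for all $p<\infty$.

It remains to pass to the limit in the equation. Since $u\in W^{2,p}$ with $p>2n$, at almost every $x\in M$ it has a second order Taylor polynomial $q$, whose coefficients are its weak derivatives. Take coordinates $z$ centred at such a point.

For $s>0$, the function $u-q-s|z|^2$ has a strict local maximum at $x$. Hence $u_m-q-s|z|^2$ has local maxima at points $x_m\to x$, and there
$$
0<h[u_m]\le h[q+s|z|^2].
$$
Letting $m\to\infty$ and then $s\to0$ gives $h[u]\ge0$ and $\det h[u]\ge f^n$ at $x$.

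If $h[u](x)>0$, the same argument with local minima and $q-s|z|^2$ gives $\det h[u]\le f^n$ at $x$. Otherwise $\det h[u](x)=0$, and this inequality is trivial. So the equation holds almost everywhere. Taking for $q$ any smooth function that touches $u$ from above or below shows in the same way that $u$ is a viscosity solution. ∎

**Remark.** Yuan also gives a variant of Theorem B in which $\tilde\phi=\phi^{1/(n-1)}$ is assumed to be $C^{1,1}$ in place of $\phi^{1/n}$. It has an extra boundary hypothesis, which his proof uses through the inequality $|d\tilde\phi|^2\le C\tilde\phi$. If this inequality is assumed, our proof applies as well.

Indeed, the inequality survives mollification followed by the addition of a suitable small positive constant. It gives $|df|\le C$ and $\Delta f/f\ge-C/\tilde\phi$. Second derivatives of $f$ enter only in (3.5), which is needed only where $S/K$ is large. There $\max_j\mu_j\ge1$, so $\mathcal F\ge f^{-n/(n-1)}=c/\tilde\phi$, and (3.5) still holds.
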